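# Equivariant wonderful models of complex reflection groups: classification and sharp positivity thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaiffi and Serventi classified the $S_n$-invariant building sets of the braid arrangement, stated analogues in types $B$ and $D$, and computed the Poincaré polynomials of the "regular" models lying between the minimal and maximal ones. We classify the invariant building sets of every irreducible finite complex reflection group. The result shows that the earlier statements in types $B$ and $D$ are incorrect, and replaces them. We then prove that the regular models of degree $s$ in type $A$ have real-rooted Poincaré polynomials in every rank if and only if $s\le 3$, and $\gamma$-positive ones in every rank if and only if $s\le 5$.

## 1. Introduction

Let $W$ be an irreducible finite complex reflection group. Its parabolic subgroups, the pointwise stabilizers of subspaces, form a lattice $L$ isomorphic to the intersection lattice of the reflection arrangement. Each $P\in L$ is the direct product of its irreducible *factors*.

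A set $\mathcal G\subseteq L\setminus\{1\}$ is a *building set* if each $P\in L$ is the direct product of the maximal members of $\mathcal G$ contained in it. Equivalently [BD, Prop. 2.11], $\mathcal G$ contains all irreducible parabolic subgroups and
$$P,Q\in\mathcal G,\quad P\cap Q\neq 1\quad\Longrightarrow\quad P\vee Q\in\mathcal G. \tag{1}$$
Each building set defines a De Concini–Procesi wonderful model [DCP]. The equivariant models correspond to the conjugation-invariant building sets.

For $W=S_n$, the *regular building set of degree $s$* consists of the irreducibles and all nontrivial set partitions with at most $s$ parts. Write $P_{n,s}(q)=\sum_i\dim H^{2i}\,q^i$ for the Poincaré polynomial of its model. The case $s=1$ is the minimal model, which has the cohomology of $\overline M_{0,n+1}$, and $s\ge n-2$ gives the maximal model. The polynomial $P_{n,s}$ is palindromic of degree $n-2$. It is *$\gamma$-positive* if it is a nonnegative combination of the polynomials $q^i(1+q)^{n-2-2i}$. Real-rootedness implies $\gamma$-positivity.

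### Previous results

*Classification.* Gaiffi and Serventi [GS, Thm. 4.1] proved that the $S_n$-invariant building sets correspond to antichains in a poset of integer partitions. They stated similar theorems for $B_n$ and $D_n$, omitting the proofs (Theorems 7.1 and 10.1 of the arXiv version). I know of no classification for the groups $G(r,p,n)$ or for the exceptional groups.

*Poincaré polynomials.* Formulas for the regular models in types $A,B,D$ are given in [GS]. Later work includes formulas for arbitrary building sets [EFMPV] and their equivariant versions [PS].

*Positivity.* Real-rootedness of $P_{n,s}$ is known at both ends of the family. Bérczi and Kiem [BK] proved it for $s=1$, settling a conjecture of Aluffi, Chen and Marcolli. For the maximal model it is due to Coron, Ferroni and Li [CFL1]; see also [BV]. Xiong [X], extending [CFL2], proved $\gamma$-positivity whenever each non-atom of the building set is the join of two smaller members. This covers $s=2$. It does not cover $3\le s\le n-3$, because a partition with $s$ parts, three of them non-singletons, is not such a join.

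### New results

Let $\mathcal C$ be the set of conjugacy classes of *reducible* parabolic subgroups. Write $\sigma\le\tau$ if a member of $\sigma$ lies in a member of $\tau$.

**Definition.** Let $X\subseteq\mathcal C$ and let $P$ have class $\tau\in\mathcal C$. We say that $X$ *covers* $\tau$ if every factor of $P$ has nontrivial intersection with some $Q\le P$ whose class is in $X$.

Type $D_n$ needs one convention. Let $\delta$ be the class of $D_2=A_1\times A_1$, the stabilizer of $\{x_1=x_2=0\}$. If $\delta\in X$, then $X$ covers $\delta$. For the other classes $\tau$ we then apply the definition to $X\setminus\{\delta\}$, counting a direct factor of $P$ of class $\delta$ as a single factor.

Call $X$ *independent* if no $\tau\in X$ is covered by $X\setminus\{\tau\}$.

**Theorem A.** *Let $W$ be any irreducible finite complex reflection group.*

1. *The smallest building set $\langle X\rangle$ containing the classes in $X$ consists of the irreducible parabolic subgroups and the classes covered by $X$.*
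2. *The map $X\mapsto\langle X\rangle$ is a bijection from the independent subsets of $\mathcal C$ to the $W$-invariant building sets. Moreover $\langle X\rangle\subseteq\langle X'\rangle$ if and only if $X'$ covers every member of $X$.*

Section 3 makes covering explicit for every $W$. For $S_n$, and for all exceptional groups other than $E_7$, the independent sets are the antichains of an explicit poset. For $B_n$ with $n\ge6$ and $D_n$ with $n\ge 9$, invariant building sets are not closed under union. The description in [GS] therefore fails for these groups, whichever partial order is used.

**Theorem B.** *Fix $s\ge1$.*

1. *If $s\le3$, then $P_{n,s}$ is real-rooted for every $n$.*
2. *If $s\in\{4,5\}$, then $P_{n,s}$ is $\gamma$-positive for every $n$, but has non-real zeros for all large $n$.*
3. *If $s\ge6$, then for all large $n$ the polynomial $P_{n,s}$ is not $\gamma$-positive, and hence not real-rooted.*

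For example, $P_{20,6}$ is not $\gamma$-positive.

## 2. Proof of Theorem A

### 2.1. Parabolic subgroups

By the Shephard–Todd classification, $W$ is some $G(r,p,n)$ or one of 34 exceptional groups. Here $G(1,1,n)=S_n$, $G(2,1,n)=B_n$ and $G(2,2,n)=D_n$. We regard $D_3$ as $S_4$.

Put $\zeta=e^{2\pi i/r}$. A parabolic subgroup of $G(r,p,n)$ is given by a *zero set* $Z\subseteq[n]$, a partition of $[n]\setminus Z$, and vectors $f_i=\zeta^{c_i}e_i$ for $i\notin Z$ (see [OT, §6.4]). It equals
$$G(r,p,|Z|)\times\prod_B S_B,$$
where $B$ runs over the parts and $S_B$ permutes the $f_i$ with $i\in B$. We require $Z=\emptyset$ if $r=1$, and $|Z|\ne1$ if $p=r$. Call the parts of size at least two *blocks*. The factors are the groups $S_B$ of the blocks and, if $Z\ne\emptyset$, the *zero factor* $G(r,p,|Z|)$. The only exception is that $G(2,2,2)=D_2$ splits into two factors.

Suppose $Q$ has a block $B$ and acts trivially on a set $B'$ of $|B|$ coordinates. Choose any vectors $f_j=\zeta^{c_j}e_j$ for $j\in B'$. The involution that exchanges the vectors of $B$ and $B'$ in pairs, and fixes the other coordinates, lies in $G(r,r,n)\le W$. It conjugates $Q$ to the subgroup in which $B$ is replaced by $B'$. We call this *moving* the block $B$.

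For the exceptional groups we use two facts from the tables of parabolic subgroups [T], [OT, App. C].

* **(E1)** If $W$ has rank at most $4$, each parabolic subgroup has at most two factors.
* **(E2)** In the remaining groups $G_{33},G_{34},E_6,E_7,E_8$, reducible parabolic subgroups of the same type are conjugate, except for the types $3A_1$ and $A_3+A_1$ in $E_7$. Irreducible parabolic subgroups of rank $m$ have type $A_m$ when $m\le2$, and also when $m=3$ in type $E$.

### 2.2. Two lemmas

A *cut* of $P$ is a decomposition $P=P'\times P''$ obtained by dividing its factors into two nonempty sets. Every parabolic $Q\le P$ equals $(Q\cap P')\times(Q\cap P'')$. We say that $Q$ *crosses* the cut if both intersections are nontrivial.

**Lemma 1.** *A nontrivial $P\in L$ belongs to $\langle X\rangle$ if and only if every cut of $P$ is crossed by some $Q\le P$ with class in $X$.*

*Proof.* Let $\mathcal H$ be the set of nontrivial $P$ with this property. It contains the irreducibles and the classes in $X$.

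To check (1), take $P,Q\in\mathcal H$ with $P\cap Q\ne1$, and a cut $R'\times R''$ of $P\vee Q$. If neither $P$ nor $Q$ crossed it, they would lie on the same side, which is impossible. Say $P$ crosses it. The induced cut of $P$ is crossed by a subgroup with class in $X$, and this subgroup also crosses $R'\times R''$. So $\mathcal H$ is a building set.

Now let $\mathcal G$ be a building set containing the classes in $X$, and let $1\neq P\notin\mathcal G$. Then $P=G_1\times\dots\times G_k$ with $k\ge2$, where the $G_i$ are the maximal members of $\mathcal G$ in $P$. No member of $\mathcal G$ crosses the cut separating $G_1$ from the rest, so $P\notin\mathcal H$. ∎

**Lemma 2 (exchange).** *Let $P'\times P''$ be a cut of $P$. Let $Q'\le P'$ and $Q''\le P''$ be reducible parabolic subgroups, neither of class $\delta$. Then some $W$-conjugate of $Q'$ or of $Q''$ lies in $P$ and crosses the cut.*

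*Proof.* Let $W=G(r,p,n)$. We first choose blocks $B'$ of $Q'$ and $B''$ of $Q''$ such that $Q''$ acts trivially on $B'$ and $Q'$ acts trivially on $B''$.

Both groups have a block. If $P'$ and $P''$ act on disjoint sets of coordinates, any choice works. Otherwise $W=D_n$, the zero set $Z$ of $P$ has size two, and the cut separates the two factors of $D_2$. Then $Q'$ and $Q''$ have empty zero sets, so each has at least two blocks, and we choose blocks different from $Z$.

Say $|B'|\le|B''|$. Move $B'$ into $B''$, using the vectors of $B''$. The resulting conjugate of $Q'$ has one factor in $P''$ and its other factors in $P'$.

Now let $W$ be exceptional. The parabolic subgroup $Q'\times Q''$ has at least four factors, so $W$ is one of the groups in (E2). The rank of $Q'\times Q''$ is at most $5$, or at most $6$ in $E_8$. For $G_{33},G_{34},E_6$ this holds because the subgroup is proper. For $E_7,E_8$ it holds because deleting one node of the Dynkin diagram leaves at most three components.

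So one of the two groups, say $Q'$, has rank $2$, or rank at most $3$ in $E_8$. It has a factor $A_1$. Replace this factor by a parabolic $A_1$ of $Q''$. The new group is parabolic, crosses the cut, and is conjugate to $Q'$ by (E2). ∎

### 2.3. Proof of the theorem

*Part 1.* Let $P$ be reducible, and suppose first that $\delta\notin X$. If $P\in\langle X\rangle$, apply Lemma 1 to the cuts that isolate one factor. This shows that $X$ covers the class of $P$.

Conversely, suppose $X$ covers the class of $P$, and take a cut $P'\times P''$. There are $Q',Q''\le P$ with classes in $X$ that meet $P'$ and $P''$ respectively. Either one of them crosses the cut, or Lemma 2 gives a conjugate that does. So $P\in\langle X\rangle$ by Lemma 1.

Suppose now that $\delta\in X$ and $P$ is not of class $\delta$. A subgroup of $P$ of class $\delta$ lies in the zero factor. Such subgroups therefore cross exactly those cuts that split a zero factor $D_2$. Apply the preceding argument to $X\setminus\{\delta\}$ and the remaining cuts.

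*Part 2.* This step is the unique-generation property of convex geometries (compare [BD]); here is a direct proof. By Lemma 1, whether $\tau$ lies in $\langle X\rangle$ depends only on the $\sigma\in X$ with $\sigma\le\tau$.

Given an invariant building set $\mathcal G$, let $X_0$ be the set of reducible classes of $\mathcal G$ that are not generated by strictly smaller reducible classes of $\mathcal G$. Induction on rank gives $\mathcal G=\langle X_0\rangle$. The set $X_0$ is independent, and it lies in every $X$ with $\langle X\rangle=\mathcal G$. If such an $X$ contains some $\tau\notin X_0$, then $\tau$ lies in $\langle X_0\rangle\subseteq\langle X\setminus\{\tau\}\rangle$, so $X$ is not independent. This proves the bijection. The statement on inclusions follows from part 1. ∎

## 3. The classification in explicit form

### 3.1. The groups $G(r,p,n)$

Give a parabolic subgroup the type $(z;\lambda)$, where $z=|Z|$ and $\lambda\vdash n-z$ lists the sizes of the parts. If $z>0$, the type determines the class, because a conjugating monomial matrix can be rescaled on a coordinate in $Z$.

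If $z=0$, put $d=\gcd(p,\lambda_1,\lambda_2,\dots)$. The classes of this type are indexed by $\varepsilon=\sum c_i \bmod d$. Indeed, the $c_i$ are defined up to a constant on each part, and the diagonal elements of $W$ change them by any vector whose sum is divisible by $p$.

We have $(z';\mu)\le(z;\lambda)$ exactly when $z'\le z$ and the parts of $\mu$ can be grouped so that their sums are $z-z',\lambda_1,\lambda_2,\dots$. When $z=0$, the two labels $\varepsilon$ must also agree modulo $\gcd(p,\mu_1,\mu_2,\dots)$.

For $\tau\ne\delta$ let $m(\tau)$ be the least size of a block. In $D_n$, call a class *split* if $z=0$ and $d=2$.

**Proposition 3.** *Let $\tau\in\mathcal C\setminus\{\delta\}$ and $X_\tau=\{\sigma\in X\setminus\{\delta\}:\sigma\le\tau\}$. Then $X$ covers $\tau$ if and only if the following hold.*

* **(a)** *Some $\sigma\in X_\tau$ has $m(\sigma)\le m(\tau)$.*
* **(b)** *If $z(\tau)>0$, some $\sigma\in X_\tau$ has $z(\sigma)>0$ or $m(\sigma)\le z(\tau)$.*
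* **(c)** *If $W=D_n$, $z(\tau)=2$ and $\delta\notin X$, then either the class in (b) can be chosen non-split, or $X_\tau$ contains two split classes with different labels $\varepsilon$.*

*The class $\delta$ is covered exactly when it belongs to $X$.*

*Proof.* Let $Q\le P$ have classes $\sigma\neq\delta$ and $\tau$. If $Q$ meets a factor $S_B$ of $P$, then $m(\sigma)\le|B|$. Conversely, if $m(\sigma)\le|B|$ and $Q$ misses $S_B$, move a smallest block of $Q$ into $B$. This gives (a). The same argument for the zero factor gives (b).

In case (c), both factors of $D_2$ must be met. Changing the sign of one coordinate in $Z$ normalizes $P$, exchanges these two factors, and preserves every non-split class. So a non-split class that meets one factor meets both.

A subgroup $Q\le P$ of split class has no singleton parts, so $Z$ is one of its blocks. It therefore contains exactly one of the two factors, and the label $\varepsilon$ determines which. ∎

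**Corollary 4.** *Let $r\ge2$. Put $z=1$ if $p<r$ and $z=2$ if $p=r$. For $n\ge3z+3$, the invariant building sets of $G(r,p,n)$ are not closed under union.*

*Proof.* Omitting parts equal to $1$, take
$$\sigma_1=(0;(z+1,z+1)),\qquad \sigma_2=(z;(z+2)),\qquad \tau=(z;(z+2,z+1)).$$
Then $\sigma_1,\sigma_2\le\tau$. The class $\sigma_1$ satisfies (a) but not (b). The class $\sigma_2$ is non-split and satisfies (b) but not (a). So $\tau$ lies in $\langle\sigma_1,\sigma_2\rangle$ but not in $\langle\sigma_1\rangle\cup\langle\sigma_2\rangle$. ∎

In type $D$ the example also works if $\delta$ is added to both generating sets. Theorems 7.1 and 10.1 of [GS] imply closure under union, so they fail for $B_n$ with $n\ge6$ and for $D_n$ with $n\ge9$.

### 3.2. The exceptional groups

Let $\ell(\tau)$ be the least rank of a factor of $\tau$. Write $\sigma\preceq\tau$ if $\sigma\le\tau$ and $\ell(\sigma)\le\ell(\tau)$.

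**Proposition 5.** *Let $W$ be $S_n$ or an exceptional group other than $E_7$. Then $X$ covers $\tau$ if and only if $\sigma\preceq\tau$ for some $\sigma\in X$. So the invariant building sets correspond to the antichains of $(\mathcal C,\preceq)$.*

*Proof.* For $S_n$ this is Proposition 3. Otherwise let $Q\le P$ have classes $\sigma,\tau$, and let $C$ be a factor of $P$. If $Q$ meets $C$, then $\ell(\sigma)\le\operatorname{rk}C$.

Conversely, suppose $\ell(\sigma)\le\operatorname{rk}C$ and $Q$ misses $C$. We must find a conjugate of $Q$ in $P$ that meets $C$. If $\operatorname{rk}W\le4$, then by (E1) the reducible group $Q$ lies in the one other factor of $P$. This forces $\operatorname{rk}P\ge4$, which is impossible.

So (E2) applies. We have $\ell(\sigma)\le2$, or $\ell(\sigma)\le3$ in $E_8$. The group $C$ contains an irreducible parabolic subgroup of rank $\ell(\sigma)$: choose independent roots successively, each non-orthogonal to the span of the earlier ones. Substitute this subgroup for a smallest factor of $Q$. By (E2) the result is conjugate to $Q$. ∎

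For $E_7$, covering is read from the Dynkin diagram. Every parabolic subgroup of a standard parabolic $W_J$ is $W_J$-conjugate to some $W_K$ with $K\subseteq J$, and the factors of $W_J$ are normal in it. So $W_J$ is covered exactly when each connected component of $J$ intersects some $K\subseteq J$ with class in $X$. The class of a disconnected $K$ is determined by its type, except that $3A_1$ and $A_3+A_1$ each give two classes. In Bourbaki's numbering, these are distinguished by whether $K\supseteq\{2,5,7\}$.

## 4. A generating function for the regular models

We need a formula adapted to the study of zeros. The next proposition is an instance of the standard blow-up formula (see [EFMPV]), and we include a proof. For irreducible $P$, let $M_P$ be the Poincaré polynomial of its minimal model. Let $H_{[P,W]}$ be that of the maximal building set of the interval $[P,W]$.

**Proposition 6.** *Let $\mathcal U\subseteq L\setminus\{1\}$ be upward closed. The building set formed by $\mathcal U$ and the irreducibles has Poincaré polynomial*
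$$M_W+\sum_{P=P_1\times\dots\times P_j\in\mathcal U,\ j\ge2}(q+\dots+q^{j-1})\,M_{P_1}\cdots M_{P_j}\,H_{[P,W]},$$
*where the $P_i$ are the factors of $P$.*

*Proof.* A subset $N$ of a building set is *nested* if no antichain of at least two members of $N$ has its join in the building set. By [FY], the cohomology has a basis of monomials $\prod_{Q\in N}x_Q^{f(Q)}$, where $N$ is nested and
$$0<f(Q)<\operatorname{rk}Q-\operatorname{rk}\bigvee\{Q'\in N:Q'<Q\}.$$

Add the reducible members of $\mathcal U$ in order of decreasing rank. When $P$ is added, everything above $P$ is present, and only irreducibles are present below it. We gain the nested sets containing $P$, and lose those containing all the $P_i$. In both cases, the members not contained in $P$ form an arbitrary chain above $P$. These chains contribute the factor $H_{[P,W]}$.

For a basis monomial $\mu$ of the minimal model of $P_i$, put $c(\mu)=\operatorname{rk}P_i-\operatorname{rk}\bigvee\operatorname{supp}\mu$. This vanishes exactly when $P_i\in\operatorname{supp}\mu$. Grouping each $\mu$ having $c(\mu)>0$ with the monomials $\mu x_{P_i}^k$, $0<k<c(\mu)$, gives $\sum_\mu q^{\deg\mu+c(\mu)}=qM_{P_i}$. The net change is therefore $H_{[P,W]}$ times
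$$\sum_{\mu_1,\dots,\mu_j}q^{\sum\deg\mu_i}\,\frac{q^{\sum c(\mu_i)}-q}{q-1}=\frac{q^j-q}{q-1}\prod_iM_{P_i}.$$
The tuples with $\sum c(\mu_i)=0$ have weight $-1$ here and account for the lost monomials. ∎

From now on $W=S_n$. Put
$$x=1+q,\qquad p_n=P_{n,1},\qquad U=\sum_{n\ge2}p_n\frac{t^n}{n!}.$$
Let $H_k$ be the polynomial of the maximal model of $S_k$. Sorting set partitions by their number $k$ of parts and number $j$ of non-singleton parts gives
$$\sum_{n\ge2}P_{n,s}\frac{t^n}{n!}=U+\sum_{k=2}^sH_kD_k,\qquad D_k=\sum_{j=2}^k(q+\dots+q^{j-1})\frac{t^{k-j}U^j}{(k-j)!\,j!}. \tag{2}$$
The first values are $H_2=1$, $H_3=x$, $H_4=x^2+6q$ and $H_5=x^3+38qx$.

Write $h_j(a,b)=\sum_{i=0}^ja^ib^{j-i}$ and $D_1=0$. As polynomials in $t$ and $U$,
$$\partial_tD_k=D_{k-1},\qquad \partial_UD_k=\frac{qU}{(k-1)!}\,h_{k-2}(t+qU,\,t+U). \tag{3}$$

We use three results, all stated and proved or recalled in [BK].

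**(K1)** (Keel, Manin, Getzler; see [BK, §2].) We have $U'=t+xU+qUU'$. The series $\varphi=t+U$ satisfies $q(q-1)t=q^2\varphi-(1+\varphi)^q+1$.

**(K2)** [BK, Thms. 1.1, 1.2] The polynomial $p_n$ has $n-2$ simple negative zeros, and those of $p_{n-1}$ strictly interlace them.

**(K3)** [BK, §§2–4] Define $F_1=1$ and $F_{m+1}=(my-m+1)F_m+y(y+q-1)\partial_yF_m$. For $m\ge2$ we have $F_m|_{y=1}=p_m$. For $q<0$, $F_m$ is a positive multiple of $y\prod_{j=1}^{m-2}(y-y_j)$ with $0<y_j<1-q$. The number of $j$ with $y_j>1$ equals the number of zeros of $p_m$ in $(q,0)$. (This last assertion restates the fact, proved in [BK, §4], that each branch $y_j(q)$ crosses $y=1$ exactly once.)

## 5. The positive statements of Theorem B

### 5.1. $\gamma$-positivity for $s\le5$

Call a series *positive of weight $k$* if its coefficient of $t^n$ is a nonnegative combination of the $q^ix^{n-k-2i}$, with nonnegative exponents. Positivity is preserved by products, differentiation, integration from $0$, and sums of equal weight. All sums below have terms of equal weight. By (K1), $U$ is positive of weight $2$.

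The polynomials $H_2,\dots,H_5$ are $\gamma$-positive. By (2), it suffices to show that $D_k$ is positive of weight $k$ for $k\le5$. Put $V_1=t+qU$ and $V_2=t+U$. By (3),
$$\frac{d}{dt}D_k=D_{k-1}+\frac{qU}{(k-1)!}\,U'h_{k-2}(V_1,V_2).$$
The series $V_1+V_2=2t+xU$ and $V_1V_2=t^2+xtU+qU^2$ are positive. Also
$$h_2=V_1V_2+(V_1^2+V_2^2),\qquad h_3=(V_1+V_2)(V_1^2+V_2^2).$$
So it remains to show that $U'(V_1^2+V_2^2)$ is positive.

We have $V_1^2+V_2^2=x^2U^2+2(t^2+xtU-qU^2)$. Integrating (K1) gives $t^2-qU^2=2U(1-qU)-2x\int U$. Since $(1-qU)U'=t+xU$, it follows that
$$U'(t^2+xtU-qU^2)=2U(t+xU)+xU'\Big(tU-2\int U\Big).$$
This is positive, because $tU-2\int U=\sum_n(n-1)p_nt^{n+1}/(n+1)!$. ∎

### 5.2. Real-rootedness for $s\le3$

The case $s=1$ is (K2). Let $d=\lfloor(n-2)/2\rfloor$ and write $P_{n,s}=x^{n-2}\gamma(q/x^2)$. By §5.1, the polynomial $\gamma$ has nonnegative coefficients, and its degree is at most $d$.

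It suffices to find $d-1$ distinct zeros of $P_{n,s}$ in $(-1,0)$. Then all zeros of $\gamma$ are real, hence negative, and $P_{n,s}$ is real-rooted. In particular we may assume $n\ge6$.

By (K2) and palindromicity, $p_n$ has exactly $d$ zeros $-r_1>\dots>-r_d$ in $(-1,0)$, and $p_{n-1}(-r_i)$ has sign $(-1)^{i-1}$. Write $[f]_n=n!\,[t^n]f$. By (K1),
$$Q_n:=[qU^2/2]_n=p_n-xp_{n-1}.$$
So $P_{n,2}=2p_n-xp_{n-1}$. This alternates in sign at the points $-r_i$, which settles $s=2$.

Multiplying the differential equation by $U$ gives
$$[qU^3/3]_n=Q_n/q-(n-1)p_{n-2}-2xQ_{n-1}/q.$$
With $w=-x^2/q$, formula (2) becomes
$$P_{n,3}=\Big(2-\frac w2\Big)p_n+x\Big(n-1+\frac{3w}2\Big)p_{n-1}-x^2\Big(\frac{3n-1}2+w\Big)p_{n-2}. \tag{4}$$

**Claim.** *At $q=-r_i$ with $2\le i\le d$,*
$$\frac{x\,p_{n-2}}{p_{n-1}}<\theta(w):=\frac{n-1+3w/2}{(3n-1)/2+w}.$$

Given the claim, (4) shows that $P_{n,3}(-r_i)$ has sign $(-1)^{i-1}$ for $2\le i\le d$. By §5.1, the $d$-th $\gamma$-coefficient of $P_{n,3}$ is at least that of $p_n$, which is positive. So $P_{n,3}$ has sign $(-1)^d$ just to the right of $-1$. This gives the required $d-1$ zeros.

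*Proof of the claim.* Put $r=r_i$ and $m=n-2$. The claim is trivial unless $p_{n-2}/p_{n-1}>0$. So assume this, and put $\xi=p_{m+1}/p_m>0$.

The polynomial $p_m$ has a zero in $(-r,0)$. For $i=2$ this holds because $p_m(-r)<0$, and for $i\ge3$ it follows from interlacing. By (K3), some $y_j$ exceeds $1$, and none equals $1$. Put $u_j=q/(1-y_j)$. Then $u_j<-r$ if $y_j<1$, and $u_j>1$ if $y_j>1$.

Let
$$\Lambda(y)=\frac{F_{m+1}}{F_m}=(m+1)y-m+q+\sum_j\frac{y(y+q-1)}{y-y_j}.$$
Then
$$\xi=\Lambda(1)=1+q+\sum_ju_j,\qquad q\Lambda'(1)=(2m-1)q-\sum_j(u_j-1)(u_j-q).$$
The recurrence at $y=1$ gives $p_{m+2}/p_{m+1}=\xi+q\Lambda'(1)/\xi$. Since $p_{m+2}=0$,
$$\xi^2=(2m-1)r+\sum_j(u_j-1)(u_j+r).$$

Every summand is positive, so $\xi^2>(2n-5)r\ge(n+1)r$. Moreover, a summand with $u_j<-r$ exceeds $-(u_j+r)$, and one with $u_j>1$ exceeds $1-(u_j+r)$. The second kind occurs, so $\xi^2>mr+2-\xi$. Hence $\xi>1>x$. Together these give
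$$x/\xi<\min\{1,\sqrt{w/(n+1)}\}.$$

The function $\theta$ is increasing and concave for $w\ge0$, with $\theta(0)\ge\frac12$ and $\theta(n+1)=1$. For $w\ge n+1$ it is at least $1$. For $w\le n+1$ it is at least $\frac12\big(1+\frac w{n+1}\big)\ge\sqrt{w/(n+1)}$. ∎

## 6. The limit of $P_{n,s}/P_{n,1}$

On $\Omega=\mathbb C\setminus(-\infty,0]$, using the principal logarithm, define the holomorphic functions
$$t_0=q^{1/(q-1)}-1-\frac1q,\qquad a=t_0+1,\qquad b=t_0+\frac1q.$$

**Proposition 7.** *For fixed $s$, locally uniformly on $\Omega$,*
$$\lim_{n\to\infty}\frac{P_{n,s}}{p_n}=R_s:=1+\sum_{k=2}^s\frac{H_k\,h_{k-2}(a,b)}{(k-1)!}.$$

*Proof.* First let $q>0$ and $\psi=\log(1+t+U)$. By (K1),
$$\psi=t+G(\psi),\qquad G(\psi)=\sum_{k\ge3}(q+\dots+q^{k-2})\frac{\psi^k}{k!}.$$
The function $G$ is entire with nonnegative coefficients. The equation $G'=1$ has the positive solution $\psi_0=\log q/(q-1)$, read as $1$ when $q=1$, and $\psi_0-G(\psi_0)=t_0$. The coefficients of $t,t^3,t^4$ in $\psi$ are positive, so $\psi$ is aperiodic.

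By the smooth implicit-function theorem [FS, Thm. VII.3], $\psi$ has a unique dominant singularity at $t_0$, of square-root type. The same holds for $U=e^\psi-1-t$. So $p_n/n!\sim c\,t_0^{-n}n^{-3/2}$ with $c>0$, and
$$np_{n-1}/p_n\to t_0. \tag{5}$$

By (K2), $p_{n-1}/p_n=\sum_i c_i/(q+r_i)$ with all $c_i,r_i>0$. On a compact subset of $\Omega$, the ratio $|q+r|/(1+r)$ is bounded away from $0$ uniformly in $r>0$. So $|np_{n-1}/p_n|$ is bounded there by a constant times its value at $q=1$. By Vitali's theorem, (5) holds locally uniformly on $\Omega$.

Put $u_{n,j}=[t^n]U^j$. Multiplying the differential equation by $U^{j-1}$ gives
$$\frac{q\,u_{n,j+1}}{j+1}=\frac{u_{n,j}}j-\frac{u_{n-2,j-1}+x\,u_{n-1,j}}n.$$
By (5) and induction on $j$, we get $u_{n-i,j}/u_{n,1}\to jt_0^iq^{1-j}$ locally uniformly. So for every polynomial $f$, the ratio $[t^n]f(t,U)/[t^n]U$ tends to $(\partial_Uf)(t_0,1/q)$. Now apply (2) and (3). ∎

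## 7. The negative statements of Theorem B

### 7.1. Failure of $\gamma$-positivity for $s\ge6$

Let $q=e^{2iu}$ with $0<u\le\pi/2$. For a $\gamma$-positive polynomial $f$ of degree $d$ with $f(0)=1$, put
$$\widehat f=e^{-idu}f(q)=\sum_j\gamma_j(2\cos u)^{d-2j}.$$
This is nonnegative, and positive if $u<\pi/2$. By Proposition 7, it suffices to find $u<\pi/2$ with $R_s(e^{2iu})<0$.

Put $\rho=e^{u\cot u}$, $A=\rho-e^{-iu}$ and $\alpha=\arg A$. Then $a=e^{-iu}A$ and $b=e^{-iu}\bar A$, so
$$R_s=1+\sum_{k=2}^sT_k\frac{\sin (k-1)\alpha}{\sin\alpha},\qquad T_k=\frac{\widehat H_k\,|A|^{k-2}}{(k-1)!}. \tag{6}$$
The angle $\alpha$ is continuous in $u$, tends to $0$ as $u\to0$, and equals $\pi/4$ at $u=\pi/2$. Since $\rho\ge e^{\cos u}$, we have $|A|^2\ge(1+\frac12\cos^2u)^2+\sin^2u\ge2$.

To compare the $T_k$ we use two facts about the Chow polynomial $H_M$ of a loopless matroid $M$ on a set $E$, taken with its maximal building set [FMSV]. First, $H_M$ is $\gamma$-positive. Second, the semismall decomposition of [BHMPW] gives, for $e\in E$,
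$$H_M=c\,H_{M\setminus e}+q\sum_FH_{M|F}\,H_{M/(F\cup e)}.$$
Here $c=1+q$ if $e$ is a coloop, and $c=1$ otherwise. The sum is over nonempty $F\subsetneq E\setminus e$ such that $F$ and $F\cup e$ are flats.

Apply this to the complete graph $K_k$, $k\ge4$, deleting the edges $e=\{j,k\}$ for $j=k-1,\dots,1$ in turn. The last of them is a coloop. Keep only the terms in which $F$ is a single edge lying in no triangle with $e$. At step $j$ there are $\binom{k-1}2-(j-1)$ such edges, and each contraction simplifies to $K_{k-2}$. Hence
$$\widehat H_k\ge2\cos u\,\widehat H_{k-1}+(k-2)\binom{k-1}2\widehat H_{k-2}.$$
With $\beta=2|A|\cos u$, this gives
$$T_k\ge(k-2)T_{k-2},\qquad T_k\ge\frac{\beta}{k-1}T_{k-1}\qquad(k\ge4). \tag{7}$$

*The cases $6\le s\le9$.* At $u=\pi/2$ we have $T_2=1$, $T_4=2$, $T_6\ge8$, and $T_k=0$ for odd $k$. The right side of (6) is then at most $1+1+2-8<0$. It stays negative for $u$ slightly below $\pi/2$.

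*The cases $s\ge10$.* Choose $u$ with $\alpha=3\pi/(2s-2)\le\pi/6$. Then $\cos u>\frac14$. Otherwise we would have $\sin u>0.96$ and $\rho<1.51$, giving $\tan\alpha>0.63>\tan(\pi/6)$. So $\beta>1/\sqrt2$.

For $s-3\le k\le s$, the angle $(k-1)\alpha$ lies in $[\pi,3\pi/2]$. Using $T_2=1$ and $T_k\ge2T_{k-2}$, we get
$$R_s\sin\alpha\le1+\sum_{k=2}^{s-4}T_k-T_s\le4(T_{s-4}+T_{s-5})-T_s.$$
By (7), $T_s\ge(s-2)(s-4)T_{s-4}$. Hence $T_s\ge48T_{s-4}$ and $T_s\ge8\beta T_{s-5}$. Therefore
$$R_s\sin\alpha\le\Big(\frac1{12}+\frac1{\sqrt2}-1\Big)T_s<0.\qquad∎$$

**Example.** For $n=2m$, the top $\gamma$-coefficient is found by writing (2) homogeneously in $x,q$ and then putting $x=0$, $q=1$. Then $U=1-\sqrt{1-t^2}$, and $H_2,H_4,H_6$ become $1,6,360$. For $s=6$ the series is
$$U+\tfrac12U^2+\tfrac14(6t^2U^2-U^4)+\tfrac12(15t^4U^2-15t^2U^4+U^6).$$
In terms of the Catalan numbers $C_j$, the top $\gamma$-coefficient of $P_{2m,6}$ for $m\ge4$ is therefore
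$$32\cdot4^{-m}(2m)!\,(C_{m-1}-18C_{m-2}+48C_{m-3}).$$
For $m=10$ the bracket equals $4862-25740+20592=-286$.

### 7.2. Non-real zeros for $s=4,5$

By Proposition 7 and Hurwitz's theorem, it suffices to show that $R_s$ has a zero in $\Omega$. Then $P_{n,s}$ has a zero in $\Omega$ for all large $n$. This zero is non-real, because $P_{n,s}$ has positive coefficients.

Extend $R_s$ continuously to $\mathbb D^+=\{q:0<|q|\le1,\ \operatorname{Im}q\ge0\}$.

**Lemma 8.** *For $s=4,5$, the boundary values of $R_s$ on $(-1,0)$ avoid $(-\infty,0]$.*

Assume the lemma, and suppose $R_s$ has no zero in $\Omega$. By (6), $R_s$ is real on the upper unit semicircle, and $R_s(-1)=4$. So $R_s$ is positive on this semicircle and on $(0,1]$.

Then $R_s$ has a continuous argument on the simply connected set $\mathbb D^+$. This argument is $0$ on $(0,1]$ and lies in $(-\pi,\pi)$ on $(-1,0)$. However, $qa\to0$ and $qb\to1$ as $q\to0$, so $q^{s-2}R_s\to1/(s-1)!$. Along a small semicircle the change of argument therefore tends to $-(s-2)\pi\le-2\pi$. This is a contradiction, so only the lemma remains to be proved.

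*Proof of Lemma 8.* Write $q=-e^{-2v}$ with $v>0$ and $\log q=-2v+i\pi$. Put
$$S=\sinh v,\quad C=\cosh v,\quad T=\tanh v,\quad \eta=S^2,$$
$$X=e^{vT}\sin\tfrac{\pi T}2-S,\quad Y=e^{vT}\cos\tfrac{\pi T}2,\quad E=X+iY,\quad N=|E|^2,\quad\Delta=C^2-N.$$
Then $e^{-v}a=C-E$ and $e^{-v}b=-C-E$. Substituting $H_2,\dots,H_5$ gives
$$R_s=c_0-2SE+\nu E^2-\mu E(E^2+C^2), \tag{8}$$
where
$$\nu=2\eta-3,\qquad c_0=2+\frac{\nu C^2}3=\frac{2\eta^2-\eta+3}3\ge\frac{23}{24},$$
and $\mu=0$ for $s=4$, while $\mu=\frac23S(2\eta-19)$ for $s=5$.

*Step 1. We have*
$$S/2\le X\le S,\qquad0<Y<1,\qquad\Delta\ge\frac\eta{1+\eta}. \tag{9}$$

Put $\tau=T^2$ and $g=e^{vT}/C$. Then $\log g=\sum_{k\ge1}\tau^k/(2k(2k-1))$. So $g$ is a power series in $\tau$ that begins $1+\tau/2$ and has nonnegative coefficients summing to $2$. Consequently
$$1+\tfrac\tau2\le g\le1+\tfrac\tau2+\tfrac{\tau^2}2\le1+\tau.$$
Comparing logarithms termwise also gives $g<(1-\tau)^{-1/2}$. Next,
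$$\frac{T(3-\tau)}2\le\sin\frac{\pi T}2\le\frac{2T}{1+\tau},\qquad\cos\frac{\pi T}2\le1-\tau.$$
These three bounds follow, by the triple- and double-angle formulas, from the concavity bounds $\sin\frac{\pi T}6\ge\frac T2$, $\arctan T\ge\frac{\pi T}4$ and $\sin\frac{\pi T}4\ge\frac T{\sqrt2}$.

Since $X=C(g\sin\frac{\pi T}2-T)$, $Y=Cg\cos\frac{\pi T}2$ and $C^2=1/(1-\tau)$, the first two parts of (9) follow. Finally,
$$1-\Delta=C^2g\big(g-2T\sin\tfrac{\pi T}2\big)\le g\big(1-\tfrac{3\tau}2\big)\le1-\tau,$$
and $\tau=\eta/(1+\eta)$.

*Step 2.* Put $\kappa=\nu-2\mu X$. Using $E^2=2XE-N$, formula (8) becomes
$$R_s=c_0-N\kappa+(2X\kappa-2S-\mu\Delta)E.$$
Suppose $R_s\in(-\infty,0]$. Since $Y>0$,
$$2X\kappa=2S+\mu\Delta,\qquad N\kappa\ge c_0>0. \tag{10}$$
We derive a contradiction in each of three cases.

*Case $s=4$.* Here $\kappa=\nu=S/X\ge1$, so $\eta\ge2$. Then $\nu X^2=\eta/\nu\le2$ and $C^2/3\ge1>Y^2$. Thus
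$$c_0-N\kappa=(2-\nu X^2)+\nu(C^2/3-Y^2)>0,$$
contradicting (10).

*Case $s=5$ and $\eta\le7$.* By (10),
$$0<\kappa=\frac SX\Big(1-\frac{(19-2\eta)\Delta}3\Big). \tag{11}$$
With (9) this gives $2\eta^2-16\eta+3>0$, so $\eta<\frac15$. Hence $N\le C^2<\frac65$, and $\kappa\ge c_0/N>\frac34$.

On the other hand, $X\le S$ gives $\kappa=\nu-2\mu X<28\eta-3$. So $\eta>\frac18$ and $\Delta>\frac19$. Now (11) gives $\kappa<2(1-\frac23)=\frac23$, a contradiction.

*Case $s=5$ and $\eta>7$.* Here $\nu>11$ and $X^2>\frac74$, so $N<X^2+1<\frac85X^2$. Eliminating $\mu$ from (10) gives $\kappa(4X^2+\Delta)=4SX+\nu\Delta$. Therefore
$$N\kappa\le\frac85SX+\nu\,\frac{N\Delta}{\frac52N+\Delta}.$$
The first term is at most $\frac85\eta<\nu C^2/6$. The second is at most $\nu C^2/6$, because $C^2=N+\Delta$ and $(\frac52N+\Delta)(N+\Delta)\ge6N\Delta$. So $N\kappa<\nu C^2/3<c_0$, contradicting (10). ∎

This completes the proof of Theorem B.
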